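\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\tE}{\mathcal{E}}
\newcommand{\tR}{\mathcal{R}}
\newcommand{\cC}{\mathbb{C}}
\newcommand{\cD}{\mathbb{D}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\yon}{\mathsf{y}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Fill}{\mathsf{Fill}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\colon}
\newcommand{\mono}{\rightarrowtail}

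\title{Universal uniform fibrations beyond tiny intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when a Grothendieck topos equipped with an interval with connections has a universal small uniform fibration. It is sufficient that the interval be a quotient of a tiny object, and necessary that its path functor preserve unions. For presheaves on a category with finite products or with pullbacks, the necessary condition is also sufficient. For presheaves on a general countable category, the answer can depend on large cardinals. As an application, we obtain a univalent universe for a class of fibrations that is not local.
\end{abstract}

\maketitle

\section*{Introduction}

In the cubical models of Homotopy Type Theory~\cite{CCHM,OP}, a type is a uniform fibration, that is, a map together with a coherent choice of fillers for open boxes~\cite{GS}. A universe therefore has to classify the fillers as well as the map. Awodey, Gambino and Hazratpour~\cite[Theorem~8.9]{AGH}, building on~\cite{CCHM,LOPS}, prove that a presheaf category with a class of cofibrations and an interval $\II$ with connections has a universal small uniform fibration, provided that $\II$ is \emph{tiny}. This means that the path functor $(-)^\II$ has a right adjoint. Their proof exhibits every small uniform fibration, with its given structure, as a pullback of the universal one.

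Tininess serves to build a pullback-stable object of fibration structures. The general constructions of universes in~\cite{Shu19,Swan,ACCRS} start from such an object, whose existence is called local representability or definability, and the construction in~\cite{Cis} starts from the related assumption that fibrations are detected over representables. In the other direction, Sattler showed that uniform Kan fibrations of simplicial sets are not a local notion of structure (see~\cite[Appendix~D]{BF}), and Swan~\cite{Swan} derived failures of definability from logical properties of the interval. These results rule out a method of constructing universes, but not the universes themselves. Indeed, Swan points out that it is unclear whether definability is needed, and mentions the weaker requirement that classifying maps merely exist~\cite[Section~1.2]{Swan}.

Our main result (Theorem~\ref{thm:main}) weakens the hypothesis of the theorem of~\cite{AGH} and supplies a converse. In every Grothendieck topos, for every class of cofibrations and every interval with connections, we prove the implications
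\[
\begin{gathered}
\II \text{ is locally a quotient of a tiny object} \\
\Downarrow \\
\text{there is a universal small uniform fibration} \\
\Downarrow \\
(-)^\II \text{ preserves unions of subobjects.}
\end{gathered}
\]
For presheaves on a category with finite products or with pullbacks, the three conditions are equivalent (Theorem~\ref{thm:presheaves}). Thus, over any cube category with finite products, \emph{a universal small uniform fibration exists if and only if the interval is a quotient of a representable}, whereas tininess asks it to be a retract of one. Over such cube categories the universal fibration can also be taken to be strict, in the sense that classifying maps extend along monomorphisms. Our classifying maps are not canonical, and they cannot be unless $\II$ is tiny (Remark~\ref{rmk:canonical}).

The theorem has consequences in both directions. Simplicial sets have no universal uniform Kan fibration, even if classifying maps need not be unique (Corollary~\ref{cor:linear}); so the fibration structures cannot be incorporated into Voevodsky's universal Kan fibration~\cite{KL}. On the other hand, De Morgan cubical sets with the Boolean quotient of their usual interval have a strict univalent universe with fibrant base, although fibrations are not local there and fibration structures are not definable (Example~\ref{exa:boolean}). Hence definability is not needed for universes.

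It is then natural to conjecture that preservation of unions is sufficient in every topos. When all monomorphisms are cofibrations, it is exactly what is needed to pass from a classifier of the underlying maps to a classifier of the maps with their structure (Theorem~\ref{thm:generic}). Nevertheless the conjecture is false, and the general problem is sensitive to set theory. We describe a countable category and an interval for which a universal fibration exists if there is only one inaccessible cardinal, and does not exist if there is a proper class of measurable cardinals (Theorem~\ref{thm:independence}). This holds whether or not classifying maps are required to respect the structure.

Let us indicate the methods. For necessity, we encode arbitrary subobjects of path objects as fibration structures, and then use a pigeonhole argument and a diagonal argument. For sufficiency, we adapt the construction of universes by attaching cells, due to Shulman~\cite{Shu15,Shu19} and developed in~\cite{GSS}. The difficulty is that attaching a cell may create paths, along which no fillers have been specified. We use the two connections to show that this does not happen for a suitable class of attaching maps.

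\smallskip
\noindent\emph{Outline of the paper.}
Section~\ref{sec:unif} fixes the setting. Section~\ref{sec:nec} proves the necessary condition. Section~\ref{sec:cons} gives the general construction, which is applied in Section~\ref{sec:quot} to prove the main theorem. Section~\ref{sec:univ} treats univalence and examples, and Section~\ref{sec:ind} the independence result. Section~\ref{sec:con} lists what remains open.

\smallskip
\noindent\emph{Notation.}
We work in ZFC with a fixed inaccessible cardinal $\kappa$. We write $\yon \co \cC \to \Psh(\cC)$ for the Yoneda embedding and $x \cdot g$ for the restriction of an element of a presheaf along an arrow. We use the internal language of a topos freely, including set-indexed disjunctions. Unions are set-indexed and may be empty.

\section{Uniform fibrations}\label{sec:unif}

\subsection*{Preliminaries}
Let $\tE$ be a Grothendieck topos, with a fixed set of generators. If $\tE = \Psh(\cC)$, we assume that $\cC$ is $\kappa$-small and call a map \emph{small} if its fibres are $\kappa$-small. In general, we assume that $\kappa$ is large enough for $\tE$ and call a map small if it is relatively $\kappa$-compact. We need only the following facts from~\cite[Sections~2 and~4]{GSS}. Small maps include the monomorphisms and $\Omega \to 1$, and they are closed under pullback, composition and dependent product. They are the pullbacks of one small map $\pi \co E \to U$. Finally, $\pi$ satisfies \emph{realignment}: if $p \co A \to X$ is small and $m \co S \mono X$ is monic, then every pullback square $m^*p \to \pi$ extends to a pullback square $p \to \pi$.

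As in~\cite{AGH}, we fix a class of \emph{cofibrations}. This is a class of monomorphisms, closed under composition, which is classified by a subobject $\Phi \subseteq \Omega$ containing $\bot$ and $\top$. We also fix an \emph{interval with connections}: an object $\II$ with disjoint cofibrations $\delta^0, \delta^1 \co 1 \to \II$, written $0$ and $1$ internally, and binary operations satisfying
\[
x \sqcap 0 = 0 \sqcap x = 0, \quad x \sqcap 1 = 1 \sqcap x = x, \quad
x \sqcup 1 = 1 \sqcup x = 1, \quad x \sqcup 0 = 0 \sqcup x = x.
\]
For a cofibration $m \co S \mono T$ and $k \in \{0,1\}$, we write $m \otimes \delta^k$ for the inclusion of $(T \times \{k\}) \cup (S \times \II)$ in $T \times \II$.

\begin{defn}
A \emph{uniform fibration structure} on $p \co A \to X$ is a choice of fillers for all lifting problems of the maps $m \otimes \delta^k$ against $p$, which commutes with pullback along arbitrary maps $T' \to T$. A \emph{uniform fibration} is a map equipped with such a structure, and a \emph{fibration} is a map that admits one. A \emph{trivial fibration} is a map with the right lifting property against cofibrations.
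\end{defn}

\subsection*{Filling structures}
Write $A(x)$ for the fibres of $p$. Define $\Fill(p) \to X^\II$ to have as its fibre over a path $\gamma$ the type of operations which, given
\[
k \in \{0,1\}, \qquad \varphi : \Phi, \qquad u : \textstyle\prod_{i : \II} \big( \{\varphi \lor i = k\} \to A(\gamma i) \big),
\]
return an element of $\prod_{i : \II} A(\gamma i)$ extending $u$. The next lemma is standard, cf.~\cite[Section~8]{AGH}.

\begin{lem}\label{lem:fill}
For $f \co Y \to X$, uniform fibration structures on $f^*p$ correspond, naturally in $Y$, to lifts of $f^\II$ through $\Fill(p) \to X^\II$. Moreover, $p$ is a fibration if and only if it has the right lifting property against all $m \otimes \delta^k$.
\end{lem}

\begin{proof}
For fixed $k$, a cofibration into $T$ together with a lifting problem is a map from $T$ to the object of triples $(\gamma, \varphi, u)$. By the Yoneda lemma, a choice of fillers natural in $T$ is a filler for the problem given by the identity of this object. Taking both values of $k$, this is a section of $\Fill(p)$. Finally, $\Fill(f^*p)$ is the pullback of $\Fill(p)$ along $f^\II$.
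\end{proof}

The following is the usual argument for adjusting a fibration structure, as in~\cite{OP}.

\begin{lem}\label{lem:adjust}
If all monomorphisms are cofibrations and $p$ is a fibration, then $\Fill(p) \to X^\II$ is a trivial fibration.
\end{lem}

\begin{proof}
The map has a section $j$. Internally, let $j'$ be a partial element of the fibre over~$\gamma$, with extent $\psi$. Put $j''(k, \varphi, u) = j(\gamma)(k, \varphi \lor \psi, u')$, where $u'(i)$ is $u(i)$ on $\varphi \lor i = k$ and is $j'(k,\varphi,u)(i)$ on $\psi$. The two clauses agree where both apply, and $j''$ is a total element extending $j'$.
\end{proof}

\subsection*{Universal fibrations}
A \emph{morphism} of uniform fibrations $p' \to p$ is a pullback square along which the structure of $p$ induces that of $p'$.

\begin{defn}\label{def:universal}
\leavevmode
\begin{enumerate}
\item A small uniform fibration $p$ is \emph{universal} if every small uniform fibration has a morphism to $p$.
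\item It is a \emph{strict} universal one if, in addition, for every small uniform fibration $p'$ over $X$ and every monomorphism $m \co S \mono X$, each morphism $m^*p' \to p$ extends to a morphism $p' \to p$.
\item A small fibration is \emph{generic} if every small fibration is a pullback of it, with no condition on structures.
\end{enumerate}
\end{defn}

It is convenient to work over $U$. A \emph{structured object} is an object $X$ with a map $\alpha_X \co X \to U$ and a lift $t_X \co X^\II \to \Fill(\pi)$ of $\alpha_X^\II$. A \emph{morphism} of structured objects is a map $f \co Y \to X$ with $\alpha_Y = \alpha_X f$ and $t_Y = t_X f^\II$. Subobjects of a structured object are always given the restricted structure.

\begin{lem}\label{lem:structured}
If a structured object $W$ receives a morphism from every structured object, then $\alpha_W^*\pi$ is a universal small uniform fibration. If, moreover, morphisms into $W$ extend along monic morphisms, then it is strict.
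\end{lem}

\begin{proof}
By Lemma~\ref{lem:fill}, a pullback square $p' \to \pi$ makes the base of a small uniform fibration $p'$ a structured object, and a morphism from it to $W$ induces a morphism $p' \to \alpha_W^*\pi$. For strictness, use realignment to choose $p' \to \pi$ extending the composite $m^*p' \to \alpha_W^*\pi \to \pi$. The given map $S \to W$ is then a morphism of structured objects, and we extend it.
\end{proof}

\section{Supercompact intervals}\label{sec:nec}

\subsection*{Definition and basic properties}

\begin{defn}
An object $J$ of $\tE$ is \emph{internally supercompact} if $(-)^J$ preserves unions of subobjects.
\end{defn}

Applying the definition to subobjects of $Z \times J$, and pulling back along $Z \to (Z \times J)^J$, we obtain the internal principle
\begin{equation}\label{eq:sc}
(\forall i : J) \bigvee_n \varphi_n(z,i) \quad \Longrightarrow \quad \bigvee_n\, (\forall i : J)\, \varphi_n(z,i),
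\end{equation}
with an arbitrary parameter $z$. Conversely, this principle gives back the definition when $z$ ranges over $X^J$.

\begin{lem}\label{lem:sc}
\leavevmode
\begin{enumerate}
\item Tiny objects and their quotients are internally supercompact.
\item A presheaf $J$ on $\cC$ is internally supercompact if and only if $\yon c \times J$ is a quotient of a representable for every $c \in \cC$.
\end{enumerate}
\end{lem}

\begin{proof}
If $J$ is tiny, then $(-)^J$ preserves coproducts, epimorphisms and monomorphisms, and hence unions. The principle~\eqref{eq:sc} clearly passes to quotients.

For (ii), recall that $X^J(c) = \tE(\yon c \times J, X)$. If a presheaf $P$ is generated by one element, then a map out of $P$ lands in a subobject as soon as that element does, so $\tE(P,-)$ preserves unions. For the converse, write $P$ as the union of the subobjects generated by its elements and consider $\id_P$.
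\end{proof}

\subsection*{Subobjects as fibration structures}
Let $T \subseteq X^\II$. We define a uniform fibration structure $j_T$ on the small map $\Omega \times X \to X$. Writing $\psi_i$ for $\varphi \lor i = k$, put
\[
j_T(\gamma)(k,\varphi,u)(i) \ = \ \big( (\exists h : \{\psi_i\})\, u(i,h) \big) \ \lor \ \big( \gamma \in T \land (\forall h : \{\psi_i\})\, u(i,h) \big).
\]
This equals $u(i)$ when $\psi_i$ holds, as required. In the other direction, a structure $j$ on $\Omega \times X \to X$ determines the subobject
\[
T(j) = \{ \gamma : X^\II \mid j(\gamma)(0, \bot, u_\bot)(1) \},
\]
where $u_\bot$ has constant value $\bot$. Both constructions commute with pullback in $X$. Since the endpoints are disjoint, $T(j_T) = T$.

\begin{lem}\label{lem:subobjects}
Suppose that there is a universal small uniform fibration. Then there are an object $W$ and a subobject $T_W \subseteq W^\II$ such that, for every $Y$, every $T \subseteq Y^\II$ has the form $(f^\II)^* T_W$ for some $f \co Y \to W$.
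\end{lem}

\begin{proof}
Let $p \co A \to W_0$ be universal, and let $W \to W_0$ be the object of isomorphisms from $\Omega \times W_0$ to $A$ in $\tE/W_0$. The pullback of $p$ to $W$ is identified with $\Omega \times W \to W$, which thereby acquires a structure $j$. A morphism from $(\Omega \times Y \to Y, j_T)$ to $p$ amounts to a map $f \co Y \to W$ with $f^*j = j_T$. So we can take $T_W = T(j)$.
\end{proof}

\subsection*{The necessary condition}
The recursion in the last part of the next proof is the one familiar from the simplest of Shelah's black boxes~\cite{Shelah}.

\begin{thm}\label{thm:necessary}
If there is a universal small uniform fibration, then $\II$ is internally supercompact.
\end{thm}

\begin{proof}
Take $W$ and $T_W$ from Lemma~\ref{lem:subobjects}. Note that every object has a map to $W$. Call $w \co X \to W$ \emph{full} if $(w^\II)^*T_W = X^\II$.

We first describe a way of gluing copies of an object $X$. Let $H$ be a set, and let $X_{h,h'} \subseteq X$, for $h,h' \in H$, be subobjects with
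\[
X_{h,h} = X, \qquad X_{h,h'} = X_{h',h}, \qquad X_{h,h'} \cap X_{h',h''} \subseteq X_{h,h''}.
\]
Then $\coprod_{h,h'} X_{h,h'}$ is an equivalence relation on $\coprod_H X$. Its quotient $Y$ comes with monomorphisms $s_h \co X \mono Y$, and the pullback of $s_h$ and $s_{h'}$ is $X_{h,h'}$. Given $H_0 \subseteq H$, let $T \subseteq Y^\II$ be the union of the images of $s_h^\II$ for $h \in H_0$. Choose $f \co Y \to W$ with $T = (f^\II)^*T_W$, and put $w_h = f s_h$. Then $w_h$ and $w_{h'}$ agree on $X_{h,h'}$. As $(-)^\II$ preserves pullbacks, we also have
\begin{equation}\label{eq:full}
(w_h^\II)^* T_W = \bigcup_{h' \in H_0} (X_{h,h'})^\II.
\end{equation}
In particular, $w_h$ is full whenever $h \in H_0$.

Since $\II$ has a point, $0^\II = 0$. By transfinite induction on the length of a family of subobjects, it remains to treat binary unions and unions of well-ordered chains.

Suppose that $X = X_1 \cup X_2$. Take a set $\Lambda$ larger than $\tE(X_2, W)$, let $H = \Lambda \times \Lambda$, and let $H_0$ be the diagonal. For distinct $h,h'$, let $X_{h,h'}$ be $X_1$ if their first coordinates agree, $X_2$ if their second coordinates agree, and $X_1 \cap X_2$ otherwise. There are $a \neq b$ such that $w_{(a,a)}$ and $w_{(b,b)}$ agree on $X_2$. Then $w_{(a,b)}$ agrees with $w_{(a,a)}$ on both $X_1$ and $X_2$, so it is full. Since $(a,b) \notin H_0$, equation~\eqref{eq:full} gives $X^\II = X_1^\II \cup X_2^\II$.

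Suppose next that $X$ is the union of an increasing chain $(X_\xi)_{\xi < \theta}$, where $\theta$ is a limit ordinal. Let $H = \prod_{\xi < \theta} \tE(X_\xi, W)$. For distinct $h, h'$, let $X_{h,h'} = X_\xi$, where $\xi$ is least with $h(\xi) \neq h'(\xi)$. A map $w \co X \to W$ is determined by its sequence of restrictions $\hat{w} \in H$. Put
\[
H_0 = \{ \hat{w} \mid w \co X \to W \text{ is not full} \}.
\]
The restriction of $w_h$ to $X_\xi$ depends only on the values of $h$ below $\xi$. We can therefore define $h \in H$ by recursion so that $h(\xi) = w_h|_{X_\xi}$ for all $\xi$, that is, $h = \widehat{w_h}$. If $w_h$ were not full, then $h$ would belong to $H_0$, which would make $w_h$ full. So $w_h$ is full and $h \notin H_0$. Now~\eqref{eq:full} gives $X^\II = \bigcup_\xi X_\xi^\II$.
\end{proof}

\begin{cor}\label{cor:linear}
Suppose that $\tE$ is nondegenerate and that $(x \sqcap y = x) \lor (x \sqcap y = y)$ holds in $\II$. Then there is no universal small uniform fibration. In particular, there is none in simplicial sets with the interval $\Delta^1$.
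\end{cor}

\begin{proof}
Otherwise two applications of~\eqref{eq:sc} show that one of the two equations holds for all $x$ and $y$. Either alternative implies $0 = 1$.
\end{proof}

\begin{rmk}\label{rmk:canonical}
In a presheaf category, classifying morphisms can be chosen compatibly with pullback only if $\II$ is tiny. Indeed, such a choice forces two structures on a small map to be equal if they agree over all representables. Let $X = \yon c \times \II$, and let $T \subseteq X^\II$ be the union of the images of $x^\II$ for all $x \co \yon d \to X$. Then $j_T$ and $j_{X^\II}$ agree over representables, so $T = X^\II$. Thus $\id_X \in X^\II(c)$ factors through a representable. Every $\yon c \times \II$ is therefore a retract of a representable, and $(-)^\II$ is cocontinuous.
\end{rmk}

\section{Construction of universal fibrations}\label{sec:cons}

\subsection*{Attaching cells}
Suppose that $\II$ is internally supercompact and that $X = \bigcup_n X_n$. Then the subobjects $X_n^\II$ cover $X^\II$, and their intersections are the $(X_n \cap X_{n'})^\II$. Hence structures on the $X_n$ which agree on intersections glue uniquely to a structure on $X$, and a map out of $X$ is a morphism if its restrictions are. In particular, we can form coproducts of structured objects and colimits of chains of monic morphisms.

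The remaining colimits that we need are the pushouts along monomorphisms:
\begin{equation}\label{eq:pushout}
\begin{tikzcd}
S \ar[r, "f"] \ar[d, tail] & Z \ar[d, tail] \\
Y \ar[r, "r"'] & X.
\end{tikzcd}
\end{equation}

\begin{defn}
A class $\tR$ of maps of $\tE$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item $\tR$ contains the monomorphisms and is closed under composition, and $gf \in \tR$ implies $f \in \tR$.
\item A map is in $\tR$ if its domain is a union of subobjects to which its restrictions are in $\tR$.
\item Suppose that, in a pushout~\eqref{eq:pushout}, the maps out of $S$ are morphisms of structured objects and $f \in \tR$. Then $r \in \tR$, and $X$ has a structure for which both maps into it are morphisms.
\end{enumerate}
An \emph{$\tR$-morphism} is a morphism of structured objects that lies in $\tR$.
\end{defn}

\begin{prop}\label{prop:cells}
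Let $\II$ be internally supercompact and let $\tR$ be admissible. Then there is a structured object $W$ such that every $\tR$-morphism $S \to W$ extends, along every monic morphism $S \mono Y$, to an $\tR$-morphism $Y \to W$. Consequently there is a universal small uniform fibration, which is strict if $\tR$ consists of all maps.
\end{prop}

\begin{proof}
Call $S \subseteq Q$ a \emph{cell} if $Q$ is a structured object whose underlying object is a quotient of a generator. Up to isomorphism there is only a set of cells. Choose a regular cardinal $\lambda$ such that all the objects $S$ occurring in them are $\lambda$-presentable.

We build a continuous chain $(W_\xi)_{\xi \leq \lambda}$ of monic morphisms, starting from $W_0 = 0$. Given $W_\xi$, well-order the pairs consisting of a cell $S \subseteq Q$ and an $\tR$-morphism $S \to W_\xi$. Obtain $W_{\xi+1}$ by attaching these cells one at a time, using (R3), and taking unions at limit steps. By (R1), the attaching maps remain $\tR$-morphisms as their codomain grows. Let $W = W_\lambda$. For a cell $S \subseteq Q$, an $\tR$-morphism $S \to W$ factors through some $W_\xi$ with $\xi < \lambda$, by a map which is an $\tR$-morphism by (R1). It therefore extends to an $\tR$-morphism $Q \to W$.

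Now let $S \subseteq Y$ be arbitrary. By (R2) and Zorn's lemma, an $\tR$-morphism $S \to W$ has a maximal extension to an $\tR$-morphism $S' \to W$ with $S' \subseteq Y$. Let $Q \subseteq Y$ be the image of a map from a generator. We can extend from $S' \cap Q$ to $Q$, and glue to obtain an $\tR$-morphism on $S' \cup Q$. By maximality $Q \subseteq S'$. Hence $S' = Y$.

The last assertion follows from the case $S = 0$ and Lemma~\ref{lem:structured}.
\end{proof}

We say that \emph{structures amalgamate} if, for every pushout~\eqref{eq:pushout} and every small map $p$ over $X$, any two uniform fibration structures on the pullbacks of $p$ to $Y$ and $Z$ which agree over $S$ are induced by a common structure on $p$. By Lemma~\ref{lem:fill}, this holds if $(-)^\II$ preserves pushouts along monomorphisms.

\begin{thm}[Strict universal fibrations]\label{thm:strict}
There is a strict universal small uniform fibration if and only if $\II$ is internally supercompact and structures amalgamate.
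\end{thm}

\begin{proof}
If structures amalgamate, then the class of all maps is admissible, so the conditions are sufficient by Proposition~\ref{prop:cells}.

Conversely, let $p_0$ be a strict universal one. Then $\II$ is internally supercompact by Theorem~\ref{thm:necessary}. Given an amalgamation problem, choose a morphism $p|_Z \to p_0$, restrict it to $p|_S$, and extend the result to $p|_Y$. Since colimits are stable under pullback, these morphisms induce a square $p \to p_0$. It is a pullback, because it becomes one over the cover $Y + Z \to X$. The structure that it induces on $p$ solves the problem.
\end{proof}

\subsection*{From generic to universal fibrations}
The next lemma says that data attached to the paths of $X$ can be recorded on the elements of $X$, using an object of labels that does not depend on $X$.

\begin{lem}\label{lem:labels}
Let $\II$ be internally supercompact. For every object $F$ there is an object $L$ with the following property. For every $t \co X^\II \to F$ there is $\ell \co X \to L$ such that, internally, $\ell\gamma = \ell\gamma'$ implies $t(\gamma) = t(\gamma')$.
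\end{lem}

\begin{proof}
Let $(Q_n, t_n)_{n \in N}$ list, up to isomorphism, the quotients $Q_n$ of generators equipped with a map $t_n \co Q_n^\II \to F$. Put $L = \prod_n \Omega^{Q_n}$. Given $t$, let $M_n$ be the set of maps $m \co Q_n \to X$ with $t\, m^\II = t_n$, and define
\[
\ell(x)_n = \Big\{ y : Q_n \ \Big|\ \bigvee_{m \in M_n} m(y) = x \Big\}.
\]
The monic members of the sets $M_n$ cover $X$. So, internally, every path $\gamma$ is $m\beta$ for some $n$, some $m \in M_n$ and some $\beta : Q_n^\II$. If $\ell\gamma = \ell\gamma'$, then $\beta(i) \in \ell(\gamma' i)_n$ for all $i$. By~\eqref{eq:sc}, $\gamma' = m'\beta$ for some $m' \in M_n$. Thus $t(\gamma') = t_n(\beta) = t(\gamma)$.
\end{proof}

\begin{thm}\label{thm:generic}
Suppose that all monomorphisms are cofibrations. Then there is a universal small uniform fibration if and only if $\II$ is internally supercompact and there is a generic small fibration.
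\end{thm}

\begin{proof}
Necessity follows from Theorem~\ref{thm:necessary}. For sufficiency, let $p_0$ be generic with base $W_0$. Take $L$ from Lemma~\ref{lem:labels} for $F = \Fill(p_0)$, and put $V = W_0 \times L$. A small uniform fibration $p$ over $X$ is the pullback of $p_0$ along some $f \co X \to W_0$, and its structure is a map $t \co X^\II \to F$ over $W_0^\II$. By Lemma~\ref{lem:labels}, $t$ factors through the image of $(f,\ell)^\II \co X^\II \to V^\II$. By Lemma~\ref{lem:adjust}, the resulting map extends to $t' \co V^\II \to F$ over $W_0^\II$. So $p$ has a morphism to the pullback of $p_0$ to $V$, equipped with the structure~$t'$. There is only a set of possible $t'$, and the coproduct of the corresponding uniform fibrations is universal.
\end{proof}

\section{Quotients of tiny objects}\label{sec:quot}

\subsection*{Paths in a pushout}
We use the following description of pushouts along monomorphisms.

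\begin{lem}\label{lem:pushout}
A commutative square~\eqref{eq:pushout} with monic vertical maps is a pushout if and only if:
\begin{enumerate}[label={\upshape(P\arabic*)}]
\item $S = r^{-1}(Z)$;
\item $X = Z \cup r(Y)$;
\item internally, $r(y) = r(y')$ implies that $y = y'$ or $r(y) \in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The conditions hold for pushouts of sets, hence of presheaves, and they are preserved by sheafification. Conversely, (P2) says that $Z + Y \to X$ is the coequaliser of its kernel pair. By (P1) and (P3), every cocone under the span is constant on that kernel pair.
\end{proof}

For the rest of this subsection, let $\JJ$ be tiny and let $q \co \JJ \to \II$ be an epimorphism. We do not assume that $\JJ$ is an interval. The powers $\JJ^n$ are tiny, so they are internally supercompact and internally projective. Also $\II$ is internally supercompact, by Lemma~\ref{lem:sc}. The next lemma is where the connections are used.

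\begin{lem}\label{lem:key}
Consider a pushout~\eqref{eq:pushout}. Internally, let $\gamma : X^\II$ and $s : Y^\JJ$ satisfy $rs = \gamma q$, and let $g, h : \JJ$ satisfy $q(g) = q(h)$. Then $s(g) = s(h)$ or $\gamma \in Z^\II$.
\end{lem}

\begin{proof}
We argue internally. Suppose that $\sigma, \tau \co \JJ^n \to \JJ$ satisfy $q\sigma = q\tau$, and that this composite is surjective. We claim that
\begin{equation}\label{eq:claim}
s\sigma = s\tau \quad \text{or} \quad \gamma \in Z^\II.
\end{equation}
Indeed, for each $v : \JJ^n$, condition (P3) gives $s\sigma(v) = s\tau(v)$ or $\gamma q \sigma(v) \in Z$. By~\eqref{eq:sc}, one of these alternatives holds for all $v$. The second gives $\gamma \in Z^\II$, by surjectivity.

The operation $M(x,y,z) = (x \sqcap z) \sqcup y$ on $\II$ satisfies
\[
M(x,0,1) = x, \qquad M(x,y,0) = y.
\]
Since $q$ is epic and $\JJ^3$ is internally projective, there exist $e_0, e_1 : \JJ$ over the endpoints and $\tilde{M} \co \JJ^3 \to \JJ$ over $M$. Apply~\eqref{eq:claim} to $\tilde{M}(-,e_0,e_1)$ and $\id_\JJ$. Apply it also to $\tilde{M}(g,-,-)$ and $\tilde{M}(h,-,-)$, whose common composite with $q$ is surjective because $M(x,y,0) = y$. We conclude that $\gamma \in Z^\II$ or
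\[
s(g) = s\tilde{M}(g,e_0,e_1) = s\tilde{M}(h,e_0,e_1) = s(h). \qedhere
\]
\end{proof}

Say that $f \co S \to Z$ \emph{reflects paths} if, internally, $s : S^\JJ$ factors through $q$ whenever $fs$ does.

\begin{prop}\label{prop:reflect}
The maps that reflect paths satisfy \textup{(R1)} and \textup{(R2)}. If $f$ reflects paths in a pushout~\eqref{eq:pushout}, then so does $r$, and $(-)^\II$ preserves the pushout.
\end{prop}

\begin{proof}
A map factors through $q$ exactly when it is constant on the kernel pair of $q$, so (R1) is immediate. Condition (R2) holds because $\JJ$ is internally supercompact.

Let $rs = \gamma q$ and $q(g) = q(h)$. By Lemma~\ref{lem:key}, $s(g) = s(h)$ or $\gamma \in Z^\II$. In the second case $s \in S^\JJ$ by (P1), and $fs = \gamma q$, so again $s(g) = s(h)$. Thus $r$ reflects paths.

We now check the conditions of Lemma~\ref{lem:pushout} for the square of path objects. Condition (P1) holds because $(-)^\II$ preserves pullbacks, and (P3) follows from (P3) for the original square and~\eqref{eq:sc}. For (P2), a path $\gamma : X^\II$ lies in $Z^\II$ or in $r(Y)^\II$. In the second case, internal projectivity of $\JJ$ gives $s : Y^\JJ$ with $rs = \gamma q$. Then $s$ factors through $q$, and so $\gamma$ lifts to $Y^\II$.
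\end{proof}

\subsection*{The main theorem}
We say that $\II$ is \emph{locally a quotient of a tiny object} if there is an epimorphism $V \to 1$ such that $V^*\II$ is a quotient of a tiny object of $\tE/V$.

\begin{thm}[Universal fibration]\label{thm:main}
Let $\tE$ be a Grothendieck topos with a class of cofibrations and an interval $\II$ with connections. Each of the following conditions implies the next.
\begin{enumerate}
\item $\II$ is locally a quotient of a tiny object.
\item There is a universal small uniform fibration.
\item $\II$ is internally supercompact.
\end{enumerate}
\end{thm}

\begin{proof}
The second implication is Theorem~\ref{thm:necessary}. Assume (i). The functor $V^* \co \tE \to \tE/V$ is conservative and preserves limits, colimits and exponentials. Hence $\II$ is internally supercompact, by Lemma~\ref{lem:sc} in $\tE/V$. Let $\tR$ be the class of maps $f$ such that $V^*f$ reflects paths. By Proposition~\ref{prop:reflect} in $\tE/V$, it satisfies (R1) and (R2), and for a pushout~\eqref{eq:pushout} with $f \in \tR$ we have $r \in \tR$ and $X^\II = Y^\II +_{S^\II} Z^\II$. In the situation of (R3), the two pushouts then define $\alpha_X$ and $t_X$. So $\tR$ is admissible, and Proposition~\ref{prop:cells} applies.
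\end{proof}

\begin{thm}\label{thm:presheaves}
Let $\tE = \Psh(\cC)$, where $\cC$ has finite products or has pullbacks. Then the three conditions of Theorem~\ref{thm:main} are equivalent. If $\cC$ has finite products, they hold if and only if $\II$ is a quotient of a representable. If, in addition, every object $d$ of $\cC$ has a point $1 \to d$, they are also equivalent to the existence of a strict universal small uniform fibration.
\end{thm}

\begin{proof}
Let $\II$ be internally supercompact, so that each $\yon c \times \II$ is a quotient of a representable. Representables over a category with finite products are tiny. If $\cC$ has finite products, we obtain (i) by taking $c = 1$, and this also proves the second assertion. If $\cC$ has pullbacks, then each $\cC/c$ has finite products, and $(\yon c)^*\II$ is a quotient of a representable in $\tE/\yon c \simeq \Psh(\cC/c)$. So (i) holds with $V = \coprod_c \yon c$.

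For the last assertion, we first check by Kripke-Joyal forcing that, for every object $R$, the principle
\begin{equation}\label{eq:cd}
(\forall x : R)\big( \varphi(x) \lor \psi \big) \quad \Longrightarrow \quad \big( (\forall x : R)\, \varphi(x) \big) \lor \psi
\end{equation}
is valid, where $\varphi$ and $\psi$ may have parameters. Suppose that $c$ forces the premise but not $\psi$, and let $g \co d \to c$ and $x \in R(d)$. The projection $c \times d \to c$ has a section, so $c \times d$ does not force $\psi$. It therefore forces $\varphi(x \cdot \mathrm{pr}_2)$. Restricting along $(g, \id_d)$ shows that $d$ forces $\varphi(x)$.

Now let $q \co \JJ \to \II$ be an epimorphism with $\JJ$ representable, and consider an arbitrary pushout~\eqref{eq:pushout}. Apply~\eqref{eq:cd}, with $R$ the kernel pair of $q$, to the conclusion of Lemma~\ref{lem:key}. We find that if $rs = \gamma q$, then $s$ factors through $q$ or $\gamma \in Z^\II$. This is enough for the last paragraph of the proof of Proposition~\ref{prop:reflect}. Hence $(-)^\II$ preserves all pushouts along monomorphisms, and Theorem~\ref{thm:strict} applies.
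\end{proof}

\section{Univalence}\label{sec:univ}

In this section all monomorphisms are cofibrations. We verify that strict universal fibrations are univalent universes. The argument is that of Voevodsky~\cite{KL} and of~\cite{CCHM,Sattler}. We include it to make clear that neither tininess nor locality is involved.

We use the following standard facts, which need neither assumption~\cite{GS,OP,HoTT}. Fibrations are closed under dependent sums, dependent products and path types. The trivial fibrations are the fibrewise contractible fibrations. A map between fibrations is a fibrewise homotopy equivalence if and only if its homotopy fibres are contractible, and in that case the type of proofs of the latter is contractible. Pullbacks of a fibration along homotopic maps are equivalent.

For a fibration $p \co A \to W$, let $\mathsf{Eq}(p)$ be the object of triples consisting of $w, w' : W$ and an equivalence $A(w) \simeq A(w')$. We say that $p$ is \emph{univalent} if the projection $\mathsf{Eq}(p) \to W$ to $w'$ is a trivial fibration.

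\begin{prop}\label{prop:univalent}
If $p \co A \to W$ is a strict universal small uniform fibration, then $p$ is univalent and $W \to 1$ is a fibration.
\end{prop}

\begin{proof}
Suppose given a monomorphism $m \co S \mono X$, a small fibration $B \to X$, a map $f \co S \to W$ and an equivalence $e \co f^*A \to m^*B$ over $S$. Define
\[
\textstyle
G'(x) = \sum_{b : B(x)} \Big( \{x \in S\} \to \sum_{a : A(fx)} \mathsf{Path}(b, ea) \Big),
\]
and let $G \subseteq G'$ consist of the triples $z = (b,a,\omega)$ whose partially defined path $\omega$ is constant. The projection $G' \to B$ is the pushforward of a trivial fibration along $m^*B \mono B$, so it is a trivial fibration. Since $B \to X$ is a fibration, there is a fibrewise homotopy $H \co G' \times \II \to B$ which starts at this projection, is constant on $G$, and follows $\omega$ over $S$. Then
\[
(z,i) \mapsto \big( H(z,i),\, a,\, \omega(i \sqcup -) \big)
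\]
is a fibrewise strong deformation retraction of $G'$ onto $G$. Hence $G \to X$ is a fibration and $G \to B$ is an equivalence, whose restriction to $S$ is identified with $e$. Also $G \to X$ is small, as $G$ is a subobject of $B \times_X m_*f^*A$.

By Lemma~\ref{lem:adjust}, applied to $S^\II \mono X^\II$, the structure on $f^*p$ extends to $G \to X$. By strictness, the morphism $f^*p \to p$ extends to a morphism from $G \to X$ to $p$. In particular, $f$ extends to $X$. A proof that $e$ is an equivalence extends as well, since the type of such proofs for $G \to B$ is a trivial fibration over $X$. This solves every lifting problem of $m$ against $\mathsf{Eq}(p) \to W$.

For fibrancy, let $m \co S \mono T \times \II$ have the form $m' \otimes \delta^0$, and let $f \co S \to W$. Define $\rho \co T \times \II \to S$ by $\rho(t,i) = (t,0)$. The formula $(t, i \sqcap j)$ defines a homotopy in $S$ from $\rho m$ to the identity. So $f^*A$ is equivalent to the restriction of $B = (f\rho)^*A$, and $f$ extends by the above. The case of $\delta^1$ is dual.
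\end{proof}

\begin{exa}\label{exa:boolean}
Let $\cC$ be the Lawvere theory of De Morgan algebras, so that $\Psh(\cC)$ is the category of cubical sets of~\cite{CCHM}. Its representables are the powers of the usual interval $\JJ$, where $\JJ(n)$ is the free De Morgan algebra on $n$ generators. Let $\BB(n)$ be the free Boolean algebra on $n$ generators. Then $\BB$ is an interval with connections and a quotient of $\JJ$. By Theorem~\ref{thm:presheaves} and Proposition~\ref{prop:univalent}, \emph{there is a strict universal small uniform fibration for $\BB$, which is univalent and has a fibrant base}.

We claim that all $\BB$-paths in a representable are constant. A map $\yon n \times \BB \to \JJ$ is given by a De Morgan term $t(\vec{x}, x)$, which must satisfy
\[
t(\vec{x}, x \sqcap \neg x) = t(\vec{x}, 0), \qquad t(\vec{x}, x \sqcup \neg x) = t(\vec{x}, 1).
\]
In the four-element De Morgan algebra $\{0,a,b,1\}$ with $\neg a = a$ and $\neg b = b$, these equations give $t(\vec{v},0) = t(\vec{v},a) = t(\vec{v},1) = t(\vec{v},b)$. That algebra generates the variety~\cite{Kalman}, so $t$ is independent of $x$. This proves the claim.

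It follows that every monomorphism into a representable has a unique uniform fibration structure for $\BB$. This applies to all pullbacks of $\delta^0 \co 1 \to \BB$ to representables. Yet $\delta^0$ is not a fibration, since the identity path does not lift. So fibrations are not local in the sense of~\cite{Cis}. Nor is there an object over $\BB$ representing the structures on pullbacks of $\delta^0$, since it would have to be $\BB$ itself. Thus fibration structures are not definable, and $\BB$ is not tiny, by~\cite[Proposition~8.8]{AGH}.

Moreover, no tiny interval $\JJ'$ has the same fibrations as $\BB$. Such an interval is a retract of a representable, so $\delta^0 \co 1 \to \JJ'$ is a fibration for $\BB$, but it is not one for $\JJ'$.
\end{exa}

\begin{exa}
The hypothesis on points in Theorem~\ref{thm:presheaves} cannot be omitted. With $\cC$ as above, the category $\cC \times \{0 < 1\}$ has finite products, and its presheaves are the arrows of $\Psh(\cC)$. The interval $\II = (\JJ \to \BB)$ is a quotient of the representable $Y = (\JJ = \JJ)$, so there is a universal small uniform fibration. Now $\II$ is the pushout of $Y$ and $(0 \to \BB)$ under $(0 \to \JJ)$. The inclusion of $(\{0\} \to \BB)$ in $\II$ is invertible over $(0 \to \BB)$, and it has a unique structure over $Y$, in which all paths are constant. But it is not a fibration, since the identity path does not lift. By Theorem~\ref{thm:strict}, there is no strict universal one.
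\end{exa}

\section{Independence}\label{sec:ind}

We now show that, over an arbitrary index category, the existence of a universal fibration can express a partition property. All monomorphisms are again cofibrations.

\subsection*{A family of intervals}
Let $\cD$ be a countable category and let $K$ be a presheaf on $\cD$ with countable nonempty values. A map $\sigma \co K \to Z$ is \emph{constant} if each component $\sigma_d$ is a constant function. A \emph{$\mu$-colouring} of $Z$ is a function $\chi \co \coprod_d Z(d) \to \mu$, and $\sigma$ is \emph{monochromatic} if each $\chi\sigma_d$ is constant. We call $K$ \emph{colourable} if there is a cardinal $\mu$ such that every presheaf $Z$ on $\cD$ has a $\mu$-colouring for which all monochromatic maps $K \to Z$ are constant.

Let $\square$ be the category whose objects are the natural numbers and whose arrows $m \to n$ are the monotone maps $\{0,1\}^m \to \{0,1\}^n$. We form a countable category $\cC_K$ from the disjoint union of $\square$ and $\square \times \cD$, whose objects we call \emph{upper} and \emph{lower} respectively. We add arrows
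\[
[u,k] \co (m,d) \to n, \qquad \text{for } u \in \square(m,n) \text{ and } k \in K(d),
\]
where $[u,k]$ and $[u,k']$ are identified if $u$ is a constant map. Composition is given by $v \circ [u,k] \circ (w,g) = [vuw, k \cdot g]$. There are no arrows from upper to lower objects, and the upper object $0$ is terminal. Let $\II$ be the restriction of $\square(-,1)$ along the projection $\cC_K \to \square$. With minimum and maximum, it is an interval with connections.

Let $X$ be a presheaf on $\cC_K$. An edge $e \in X(1)$ determines a map $K \to X(1,-)$ of presheaves on $\cD$, given by $k \mapsto e \cdot [\id,k]$. We call $e$ \emph{flat} if this map is constant. The \emph{vertical edges} of $x \in X(n+1)$ are the edges $x \cdot (v \times \id_1)$, for the vertices $v \co 0 \to n$.

\begin{lem}\label{lem:paths}
The interval $\II$ is internally supercompact, and
\[
X^\II(m,d) = X(m+1,d), \qquad X^\II(n) = \{ x \in X(n+1) \mid \text{all vertical edges of $x$ are flat} \}.
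\]
\end{lem}

\begin{proof}
We have $\yon(m,d) \times \II \cong \yon(m+1,d)$. The map $\yon(n+1) \to \yon n \times \II$ given by the two projections is bijective at upper objects. At lower objects it sends $[(u,i),k]$ to $([u,k],i)$. So it is epic, and Lemma~\ref{lem:sc} applies. It identifies exactly the pairs $[(u,i),k]$ and $[(u,i),k']$ with $u$ constant. If $u$ is constant at the vertex $v$, then
\[
x \cdot [(u,i),k] = x \cdot (v \times \id_1) \cdot [\id,k] \cdot (i, \id_d).
\]
Hence $x$ respects these identifications if its vertical edges are flat. The converse is the case $i = \id_1$.
\end{proof}

\begin{prop}\label{prop:colourable}
The following conditions on $\Psh(\cC_K)$ are equivalent.
\begin{enumerate}
\item There is a universal small uniform fibration.
\item There is a generic small fibration.
\item $K$ is colourable.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), let $p \co A \to W$ be generic, and let $\mu$ be the cardinality of $\coprod_d W(1,d)$. Given a presheaf $Z$ on $\cD$, let $N$ be the set of nonconstant maps $K \to Z$, which we may suppose nonempty. Define
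\[
Y(n) = \big( \square(n,1) \times N \big)/{\sim}, \qquad Y(m,d) = \big( \square(m,1) \times Z(d) \big)/{\sim},
\]
where $\sim$ identifies pairs whose first components are the same constant map. This is a presheaf on $\cC_K$, with
\[
[i,\sigma] \cdot v = [iv, \sigma], \qquad [i,z] \cdot (w,g) = [iw, z \cdot g], \qquad [i,\sigma] \cdot [u,k] = [iu, \sigma(k)].
\]
It has two global points, $y_0$ and $y_1$. No edge $[\id,\sigma]$ is flat. By Lemma~\ref{lem:paths}, $[i,\sigma] \in Y(n+1)$ is a path only if $i$ is independent of its last variable. So all paths in $Y$ at upper stages are constant.

Let $B \subseteq Y$ consist of all elements at lower stages, together with the restrictions of~$y_0$. A path in $Y$ with an endpoint in $B$ lies in $B$. At upper stages this is because the path is constant, and at lower stages it is because only lower objects map to a lower object. Thus $B \mono Y$ is a small fibration, and so it is the pullback of $p$ along some $f \co Y \to W$.

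Colour $z \in Z(d)$ by $f[\id,z] \in W(1,d)$. If some $\sigma \in N$ were monochromatic, then $f[\id,\sigma]$ would be flat, and would define a path $\II \to W$ from $fy_0$ to $fy_1$. The point $fy_0$ lifts to $A$, since $y_0 \in B$. Lifting the path would show that $y_1 \in B$, which is false. This proves (iii).

Now let $\mu$ witness (iii). Take $L$ from Lemma~\ref{lem:labels} for $F = \Fill(\pi)$. Let $M$ be the presheaf whose value at $c$ is the set of functions $\coprod_d \cC_K((1,d),c) \to \mu$. Given a structured object $X$, choose $\ell \co X \to L$ for $t_X$, and a $\mu$-colouring $\chi$ of $X(1,-)$ for which monochromatic maps are constant. Define $\bar\chi \co X \to M$ by $\bar\chi(x)(g) = \chi(x \cdot g)$. Let $f \co X \to X'$ be the epimorphism onto the image of
\[
(\alpha_X, \ell, \bar\chi) \co X \to U \times L \times M.
\]
If $f(e)$ is flat, then the map $K \to X(1,-)$ determined by $e$ is monochromatic, so $e$ is flat. By Lemma~\ref{lem:paths}, $f^\II$ is therefore epic. Since $\alpha_X$ and $\ell$ factor through $f$, the structure of $X$ descends to $X'$. So every structured object has a morphism to a structured object whose underlying object is a subobject of $U \times L \times M$. These form a set, and their coproduct satisfies the hypothesis of Lemma~\ref{lem:structured}. This proves (i).
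\end{proof}

\begin{cor}
There is an internally supercompact interval with connections in a presheaf category for which there is no generic small fibration, and hence no universal small uniform fibration.
\end{cor}

\begin{proof}
Let $\cD$ be the terminal category and let $K$ have two elements. By the pigeonhole principle, $K$ is not colourable.
\end{proof}

\subsection*{Erd\H{o}s cardinals}
The partition relation $\lambda \to (\omega)^{<\omega}_\mu$ says that every colouring of the finite subsets of $\lambda$ with $\mu$ colours has an infinite \emph{homogeneous} set, that is, one in which the colour of a finite subset depends only on its size.

\begin{thm}\label{thm:independence}
There are an explicit countable category $\cC$ and an interval with connections in $\Psh(\cC)$ for which the following conditions are equivalent.
\begin{enumerate}
\item There is a universal small uniform fibration.
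\item There is a generic small fibration.
\item There is a cardinal $\mu$ such that no cardinal $\lambda$ satisfies $\lambda \to (\omega)^{<\omega}_\mu$.
\end{enumerate}
They hold if $\kappa$ is the only inaccessible cardinal, and fail if there is a proper class of measurable cardinals. If the latter is consistent, they are therefore independent of ZFC with an inaccessible cardinal.
\end{thm}

\begin{proof}
Let $\cD$ be the category of nonempty finite ordinals and strictly increasing maps. For an ordinal $\lambda$, let $K_\lambda(d)$ be the set of strictly increasing maps $d \to \lambda$. We take $K = K_\omega$ and $\cC = \cC_K$. By Proposition~\ref{prop:colourable}, we must show that $K$ is colourable if and only if (iii) holds.

Suppose that $\lambda \to (\omega)^{<\omega}_\mu$. For any $\mu$-colouring of $K_\lambda$, a homogeneous set gives an injective monochromatic map $K \to K_\lambda$. So colourability implies (iii).

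Conversely, let $\mu$ witness (iii). We may enlarge $\mu$ to be infinite. Given $Z$, choose a $\mu$-colouring $\varepsilon$ of the finite subsets of $\coprod_d Z(d)$ with no infinite homogeneous set. For $z \in Z(d)$ and a set $G$ of arrows into $d$, write $z \cdot G = \{ z \cdot g \mid g \in G \}$. Colour $z$ by the function
\[
G \mapsto \big( |z \cdot G|,\ \varepsilon(z \cdot G) \big).
\]
There are finitely many $G$ for each $d$, so at most $\mu$ colours are used.

Let $\sigma \co K \to Z$ be monochromatic, and fix $d$. For $a, b \in K(d)$, write $a < b$ if all entries of $a$ are below all entries of $b$. Any $a_1 < \dots < a_n$ are the restrictions of their concatenation along a fixed set of $n$ arrows. Hence the size and the $\varepsilon$-colour of $\{\sigma a_1, \dots, \sigma a_n\}$ depend only on $n$. If the size for $n = 2$ were $2$, then any infinite sequence $a_1 < a_2 < \cdots$ would give an infinite homogeneous set $\{\sigma a_1, \sigma a_2, \dots\}$. So $\sigma a = \sigma b$ whenever $a < b$. Any two elements of $K(d)$ lie below a third, and therefore $\sigma_d$ is constant. Thus $K$ is colourable.

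For the final assertions we use two classical facts~\cite[Sections~7 and~9]{Kanamori}. The least $\lambda$ with $\lambda \to (\omega)^{<\omega}_2$, if there is one, is inaccessible and has inaccessible cardinals below it. A measurable cardinal $\lambda$ satisfies $\lambda \to (\omega)^{<\omega}_\mu$ for every $\mu < \lambda$.
\end{proof}

\section{Conclusions}\label{sec:con}

Theorem~\ref{thm:presheaves} settles the existence of universal uniform fibrations over index categories with finite products or pullbacks. Theorem~\ref{thm:independence} shows that a criterion covering all index categories must be sensitive to large cardinals. Some questions remain. We have not characterised the intervals that admit a generic fibration, even over categories with finite products; simplicial sets show that, in general, this is weaker than admitting a universal one. We also do not know whether the amalgamation condition of Theorem~\ref{thm:strict} has a simple description in terms of the interval alone. Finally, Proposition~\ref{prop:cells} uses the axiom of choice, unlike the construction from a tiny interval, and it would be interesting to have a constructive description of the universe of Example~\ref{exa:boolean}.

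\end{document}
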